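# The phase diagram of dynamic alternative routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1990 Gibbens, Hunt and Kelly predicted that a fully connected loss network with random alternative routing can be bistable. We prove their picture for every capacity, in the network itself and not in an exchangeable approximation. We find a strict Lyapunov function for their differential equation and show that the equation has at most three equilibria. For all parameters, the stationary law of the network concentrates on the stable equilibria. On $n$ nodes, the mixing time is $\Theta(\log n)$ outside a closed interval of arrival rates and $e^{\Theta(n^2)}$ in its interior. In the interior there are exactly two metastable phases. Each mixes rapidly, and the tunnelling times between them are asymptotically exponential.

## 1. Introduction

### 1.1 The model

Fix an integer $C\ge1$ and $\lambda>0$. Each of the $N=\binom n2$ links of the complete graph has capacity $C$. A link is *full* if its load is $C$, and *free* otherwise.

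Calls arrive at each link $uv$ at rate $\lambda$. If $uv$ is free, it carries the call. Otherwise a third vertex $w$ is chosen uniformly. The call is then carried on $uw$ and $vw$ if both are free, and is lost if not. Each call lasts an $\mathrm{Exp}(1)$ time and then releases all its links.

A state $x\in\Omega_n$ records the number of calls on each route. We obtain an irreducible chain $X_t$, with semigroup $P_t$, stationary law $\Pi$ and mixing time $t_{\rm mix}$.

Let $Q_a$ be the generator on $\{0,\dots,C\}$ with birth rate $a$, and death rate $k$ in state $k$. The stationary law of $Q_\theta$ is $\pi^\theta_k\propto\theta^k/k!$, and $E(\theta)=\pi^\theta_C$ is Erlang's formula. The Gibbens–Hunt–Kelly equation, on the simplex $\mathcal S$ of laws on $\{0,\dots,C\}$, is
$$\dot p=p\,Q_{\lambda h(p_C)},\qquad h(b)=1+2b(1-b).\tag{1}$$
Write $\Phi_t$ for its flow. Its equilibria are the laws $\pi^{\lambda h(b)}$, where $b$ solves the Erlang fixed point equation $b=E(\lambda h(b))$. "Stable" will mean asymptotically stable.

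### 1.2 Previous results

* Gibbens, Hunt and Kelly [GHK] derived (1) for a simplified model. They found three equilibria numerically, and stated that the outer two are stable and the middle one unstable. They argued heuristically that tunnelling times are exponential in the number of links.
* Crametz and Hunt [CH], Graham and Méléard [GM] and Luczak [L] showed that the network follows (1) over bounded time intervals, from suitably uniform initial states.
* Martirosyan and Robert [MR] treated large $C$ with $\lambda/C$ fixed. They found at least three equilibria when $0.937\ldots<\lambda/C<1$, and exactly one when $\lambda/C>1$. They left open the exact count and, apart from partial results, the stability claims. They identified the lack of a Lyapunov function as a main obstacle, since the entropy constructions of [T, BDFR] do not apply. Global convergence is known for a related equation with increasing feedback and a unique equilibrium [CJPB].
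* Brightwell and Luczak [BL] proved rapid mixing and concentration of $\Pi$ when $\lambda<1/12$ or $\lambda\ge8000C^2\log(240C^2)$. They conjectured that these hold whenever the fixed point is unique, and left this open even for $C=1$.
* Olesker-Taylor [OT] proved a transition between fast and slow mixing for sufficiently large $C$. His model is an approximation with no graph structure and no two-link calls.

To my knowledge, slow mixing of the network itself has not been proved for any parameters.

### 1.3 New results

**Theorem 1 (Lyapunov function).** *Let $a:[0,1]\to(0,\infty)$ be any Lipschitz function. In the interior of $\mathcal S$,*
$$V(p)=\sum_{k=1}^C kp_k\Big(\log\frac{kp_k}{p_{k-1}}-1\Big)-\sum_{k=0}^Cp_k\log(k!\,p_k)-\int_0^{p_C}a(b)\,db$$
*satisfies $\dot V\le0$ along $\dot p=pQ_{a(p_C)}$, with equality only at equilibria.*

**Theorem 2 (the equation).** *Every solution of (1) converges to an equilibrium. For each $C$ there is a compact interval $I_C\subset(0,\infty)$, possibly empty, with the following properties.*

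1. *If $\lambda\notin I_C$, there is exactly one equilibrium, and it is exponentially stable.*
2. *If $\lambda$ is interior to $I_C$, there are exactly three equilibria $\pi^-,\pi^0,\pi^+$, in increasing order of blocking probability. The outer two are exponentially stable, and $\pi^0$ is linearly unstable.*
3. *At an endpoint of $I_C$ there are at most two equilibria, and exactly one is stable.*

*There is an integer $C_*$ such that $I_C$ is empty for $C<C_*$ and has positive length for $C>C_*$.*

Let $L(x)\in\mathcal S$ be the empirical law of the link loads. Let $L_{uv}(x)$ be the empirical law of the pair of loads on $(uw,vw)$, over $w\ne u,v$. Let $A^k(x)$ be the adjacency matrix of the links of load $k$, and $\mathbf J$ that of the complete graph. Put
$$\Delta(x,p)=\max_k\frac{\|A^k(x)-p_k\mathbf J\|_{\rm op}}{n-1},\qquad \mathcal N(p,\varepsilon)=\{x:\Delta(x,p)\le\varepsilon\}.$$
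States in $\mathcal N(p,\varepsilon)$ have quasirandom loads with law near $p$. In particular $|L(x)-p|\le\Delta(x,p)$, where $|\cdot|$ is the maximum norm.

Throughout, $n$ is sufficiently large and $K,c$ denote positive constants independent of $n$.

**Theorem 3 (the network).**

**(a)** *For all $C,\lambda$ and $\varepsilon>0$, with $\Pi$-probability at least $1-e^{-cn^2}$, the state lies in $\mathcal N(\pi,\varepsilon)$ for some stable equilibrium $\pi$. With probability at least $1-e^{-cn}$, also $|L_{uv}-\pi\otimes\pi|\le\varepsilon$ for all $u\neq v$.*

**(b)** *If $\lambda\notin I_C$, then $\max_x\|P_t(x,\cdot)-\Pi\|_{\rm TV}\le Kn^2e^{-ct}$, and $t_{\rm mix}=\Theta(\log n)$.*

**(c)** *If $\lambda$ is interior to $I_C$, then $t_{\rm mix}=e^{\Theta(n^2)}$. For every small enough $\delta>0$, the phases $\mathcal N_\pm=\mathcal N(\pi^\pm,\delta)$ have the following properties.*

* *(i) For every $\eta>0$ and every initial state, the chain hits $\mathcal N_+\cup\mathcal N_-$ by time $e^{\eta n^2}$ with probability at least $1-e^{-n^2}$.*
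* *(ii) If $x,y$ lie in the same phase, then $\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\rm TV}\le Kn^2e^{-ct}+e^{-cn^2}$.*
* *(iii) Uniformly over $x\in\mathcal N_\pm$, the hitting time $\tau$ of $\mathcal N_\mp$ satisfies $\mathbb E_x\tau=e^{\Theta(n^2)}$ and $\tau/\mathbb E_x\tau\Rightarrow\mathrm{Exp}(1)$.*

By (a), whenever the fixed point $b$ is unique, the stationary loss probability tends to $b(1-(1-b)^2)$. So the Erlang fixed point approximation is asymptotically exact.

Part (b) proves the rapid mixing conjecture of [BL] for this routing rule, with at most one exceptional pair $(C,\lambda)$. The exception arises only if $I_{C_*}$ is a single point, which I have not excluded. I do not treat the version of [BL] with several alternative routes, or their explicit error terms. I also do not determine the mixing time at the endpoints of $I_C$.

Besides Theorem 1, there are two main ideas. First, the network becomes spatially homogeneous in bounded time from every state, even when it is bistable (Section 4). Second, an extra call has effects of both signs on other links. A cavity expansion captures their cancellation and gives contraction up to the exact stability threshold (Section 6).

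## 2. The Lyapunov function

**Proof of Theorem 1.** Write $b=p_C$ and $a=a(b)$. For $0\le k<C$ put
$$q_k=p_k,\qquad s_k=(k+1)p_{k+1},\qquad r_k=s_k/q_k .$$
Let $Q'$ be the generator $Q_a$ for capacity $C-1$. Direct substitution gives
$$\dot q=qQ'-\dot b\,\delta_{C-1},\qquad \dot s=sQ'+aq-s,\qquad \dot b=q_{C-1}(a-r_{C-1}).$$
The second identity is a finite-capacity relative of the commutation relation for the $M/M/\infty$ queue; see [Ch].

Let $\psi(r,r')=r\log(r/r')-r+r'$, which is positive unless $r=r'$. The first sum in $V$ is $\sum s_k(\log r_k-1)$. Its derivative is
$$\sum_k(\dot s_k\log r_k-\dot q_kr_k)=-\sum_{k\ne l}q_kQ'(k,l)\psi(r_k,r_l)+\sum_k(aq_k-s_k)\log r_k+\dot b\,r_{C-1}.$$
The net flux from $k$ to $k+1$ is $aq_k-s_k$. So the second sum in $V$ has derivative $\sum(aq_k-s_k)\log r_k$. The integral has derivative $a\dot b$. Hence
$$\dot V=-\sum_{k\ne l}q_kQ'(k,l)\psi(r_k,r_l)-p_{C-1}(a-r_{C-1})^2 .$$
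This vanishes exactly when every $r_k$ equals $a$, that is, at equilibria. ∎

## 3. Proof of Theorem 2

For $p,p'\in\mathcal S$ let $w_k=\sum_{j\ge k}(p_j-p'_j)$. Then $W(p,p')=\sum_{k=1}^C|w_k|$ is the Wasserstein distance.

**Lemma 4.** *If $\dot p=pQ_{a(t)}$ and $\dot p'=p'Q_{a'(t)}$, then for almost every $t$,*
$$\dot W\le-W-a\,|p_C-p_C'|+|a-a'|.$$

*Proof.* With $w_0=w_{C+1}=0$,
$$\dot w_k=a(w_{k-1}-w_k)-k(w_k-w_{k+1})+(a-a')p'_{k-1}.$$
So $\frac{d}{dt}|w_k|\le a(|w_{k-1}|-|w_k|)-k(|w_k|-|w_{k+1}|)+|a-a'|p'_{k-1}$. Sum over $k$. ∎

### Counting equilibria

The mean of $\pi^\theta$ is $m=\theta(1-E)$. We have $m'>0$, since $\theta m'$ is the variance of $\pi^\theta$. With $\mu=C-m$, differentiation gives
$$0<\theta E'=E\mu<1-E.\tag{2}$$
Use $b=E(\theta)\in(0,1)$ as the variable, and put $\ell(b)=\theta(b)/h(b)$. Equilibria correspond to solutions of $\ell(b)=\lambda$. Also $\ell(0+)=0$ and $\ell(1-)=\infty$.

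Let $y=(1-b)h$. Then $y'=1-8b+6b^2$ has one root in $(0,1)$, namely $b_0=(4-\sqrt{10})/6$. Since $\ell=m/y$, we have $\ell'>0$ on $[b_0,1)$.

On $(0,b_0)$ define
$$g=\frac h{bh'},\qquad \Lambda=\frac{C-g}y,\qquad R=-\frac{g'}{y'}=\frac{1-4b-2b^2}{2b^2(1-2b)^2(1-8b+6b^2)} .$$
Using (2),
$$\ell'=\frac{\ell}{b\mu g}(g-\mu)=\frac{\ell y}{b\mu g}(\ell-\Lambda),\qquad \Lambda'=-\frac{y'}y(\Lambda-R).\tag{3}$$

Suppose $u'=\chi(u-v)$ with $\chi$ nowhere zero. Then $\big(e^{-\int\chi}(u-v)\big)'=-e^{-\int\chi}v'$. By Rolle's theorem, $u'$ has at most one more zero than $v'$, counting multiplicity. So $\ell'$ has at most two more zeros than $R'$.

The numerator of $R$ has roots $b_1=\sqrt6/2-1>b_0$ and $b_2<0$. Therefore, on $(0,b_0)$,
$$(\log R)''\ge\frac2{b^2}+\frac1{(b_0-b)^2}-\frac1{(b_1-b)^2}-\frac1{(b-b_2)^2}>0.$$
Thus $R'$ has at most one zero and $\ell'$ has at most three, with multiplicity. Now $\ell'>0$ at $b_0$, and also near $0$, where $g\to\infty$. So $\ell'$ has no zeros, one double zero, or two simple zeros.

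Define $I_C=\ell(\{\ell'\le0\})$. The stated numbers of equilibria follow.

### Dependence on $C$

Fix $b$. The number of idle circuits has law $\nu^C_j=b\prod_{i<j}\frac{C-i}{\theta}$ and mean $\mu=\mu_C(b)$. The ratio $\nu^{C+1}_j/\nu^C_j$ equals $1$ at $j=0$, is log-convex in $j$, and is infinite at $j=C+1$. So $\nu^{C+1}-\nu^C$ changes sign once, from negative to positive. Hence $\mu_{C+1}(b)>\mu_C(b)$.

By (3), if $I_C\ne\emptyset$ then $I_{C+1}$ has positive length.

At $b=1/10$ we have $g=59/8$. If $\mu_C(1/10)$ is bounded, then $\theta/C\to10/9$, so $\nu^C$ tends to the geometric law of mean $9$. By Fatou's lemma $\mu_C>g$ for large $C$, and this also holds if $\mu_C$ is unbounded. So we may take $C_*$ to be the least $C$ with $I_C\neq\emptyset$.

### Convergence and stability

The set $\Phi_1(\mathcal S)$ is compact, forward invariant and contained in the interior of $\mathcal S$. There are finitely many equilibria. So Theorem 1 and LaSalle's principle show that every solution converges.

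A unique equilibrium is the unique minimiser of $V$ on $\Phi_1(\mathcal S)$, and is therefore stable.

At an equilibrium $\pi=\pi^\theta$ with $b=\pi_C$, define the *gain* $G=\lambda h'(b)E'(\theta)$. Then $1-G$ has the sign of $\ell'(b)$. Also $G>-1$, because for $b>1/2$, (2) gives $|G|<2(1-b)(2b-1)<1$.

Put
$$\beta=\sum_{k<C}\pi_k(\delta_{k+1}-\delta_k),\qquad \kappa(t)=(\beta e^{tQ_\theta})_C .$$
Stochastic monotonicity and Lemma 4 give $0\le\kappa(t)\le e^{-t}$. Differentiating $\pi^\theta Q_\theta=0$ in $\theta$ gives
$$\int_0^\infty\kappa(t)\,dt=E'(\theta).\tag{4}$$

The linearisation of (1) acts on zero-sum vectors by $v\mapsto vQ_\theta+\lambda h'(b)v_C\beta$. So a number $z$ with $\operatorname{Re}z\ge0$ is an eigenvalue if and only if
$$\lambda h'(b)\int_0^\infty e^{-zt}\kappa(t)\,dt=1 .$$
If $\ell'(b)>0$, then $|G|<1$ and there is no such $z$. If $\ell'(b)<0$, then $G>1$ and there is a real solution $z>0$.

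Finally,
$$\frac d{d\theta}V(\pi^\theta)=h(b)\,(\ell(b)-\lambda)\,E'(\theta).$$
So $V$ has no local minimum at the middle equilibrium, or at a double root of $\ell=\lambda$. Such an equilibrium is a limit of points with smaller $V$, and these points are attracted to a stable equilibrium. In particular it is not stable. This proves Theorem 2. ∎

## 4. The network becomes homogeneous

We use Bernstein's inequality in the following form. If $M$ is a compensated sum of jumps of size at most $B$, occurring at total rate at most $R$, then
$$\mathbb P\Big(\sup_{t\le T}|M_t|\ge y\Big)\le2\exp\Big(-\frac{y^2}{2B^2RT+2By}\Big).\tag{5}$$

**Proposition 5.** *For all $\varepsilon,T>0$ there are $\delta,t_0,c>0$ such that each of the following holds with $\mathbb P_x$-probability at least $1-e^{-cn^2}$.*

1. *If $\Delta(x,p)\le\delta$, then $\sup_{s\le T}\Delta(X_s,\Phi_sp)\le\varepsilon$.*
2. *For any given $x\in\Omega_n$ and $t\ge t_0$, $\ \sup_{s\le T}\Delta(X_{t+s},\Phi_sL(X_t))\le\varepsilon$.*

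*Proof.* Consider families $z=(z_e)$ of elements of $\mathcal S$, indexed by links. Let $z^k$ be the symmetric matrix with entries $z_e(k)$ and zero diagonal. Use the norm $\|z\|=\max_k\|z^k\|_{\rm op}/(n-1)$.

Put $b_e=z_e(C)$, $\sigma=\mathbf J-2z^C$, and
$$a_{uv}(z)=\lambda+\frac\lambda{n-2}\sum_{w\ne u,v}(b_{uw}+b_{vw}-2b_{uw}b_{vw})=\lambda\Big(\frac32-\frac{(\sigma^2)_{uv}}{2(n-2)}\Big).$$
Then $\lambda\le a_{uv}\le2\lambda$. Define $\mathcal F(z)_e=z_eQ_{a_e(z)}$.

The family $A(X_t)$ of point masses at the loads has drift $\mathcal F(A(X_t))$. For families that do not depend on $e$, the equation $\dot z=\mathcal F(z)$ is exactly (1).

*Step 1: $\mathcal F$ is Lipschitz, uniformly in $n$.* Let $\circ$ be the entrywise product. We have $\sigma^2\circ M=\sum_wD_wMD_w$, where $D_w=\operatorname{diag}(\sigma_{\cdot w})$. Hence $\|\sigma^2\circ M\|_{\rm op}\le n\|M\|_{\rm op}$. For a second family $\tilde z$, the Frobenius norm gives
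$$\|(\sigma^2-\tilde\sigma^2)\circ\tilde z^k\|_{\rm op}\le\|\sigma^2-\tilde\sigma^2\|_{\rm F}\le2n\|\sigma-\tilde\sigma\|_{\rm op}.$$
Dividing these bounds by $n-2$ proves the claim.

*Step 2: the noise is small.* Let $M^k$ be the martingale part of $A^k(X_t)$. On $[0,T]$ its entries are bounded by a constant $B$. Hence
$$\|M^k\|_{\rm op}^4\le\operatorname{tr}(M^k)^4\le B^3n^2\max_{\alpha,\alpha'\in\{\pm1\}^n}|\alpha^{\mathsf T}M^k\alpha'| .$$
Each $\alpha^{\mathsf T}M^k\alpha'$ has jumps of size at most $4$, at rate at most $(\lambda+C)N$. Apply (5), a union bound over the $4^n$ choices, and Gronwall's lemma. With probability at least $1-e^{-cn^2}$, $A(X_s)$ stays within any prescribed distance of the solution $z(s)$ started from $A(x)$, for all $s\le T$. Together with Step 1, this proves the first assertion.

*Step 3: any two vertices synchronise.* For $u\ne u'$ let
$$D=\sum_{v\ne u,u'}W(z_{uv},z_{u'v}),\qquad D'=\sum_{v\ne u,u'}|b_{uv}-b_{u'v}| .$$
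The function $b+b'-2bb'$ takes values in $[0,1]$ and is $1$-Lipschitz in $b$. So $|a_{uv}-a_{u'v}|\le\lambda(D'+1)/(n-2)$. Summing Lemma 4 over $v$, and using $a_{uv}\ge\lambda$, gives
$$\dot D\le-D-\lambda D'+\lambda(D'+1)=-D+\lambda .$$
Thus $D(t)\le Cne^{-t}+\lambda$, for all parameters and all initial conditions.

Compare links $uv$ and $u'v'$ through $u'v$. The average of $W(z_e,z_{e'})$ over all pairs of links is then at most $K(e^{-t}+1/n)$. If $\bar z$ is the average of the $z_e$, the Frobenius norm gives
$$\|z(t)-\bar z(t)\|^2\le K(e^{-t}+1/n).$$

By Step 2, there is $t_0$ such that, from every state, $\Delta(X_{t_0},L(X_{t_0}))\le\delta$ with probability at least $1-e^{-cn^2}$. Apply this from time $t-t_0$, and then apply the first assertion from time $t$. ∎

**Proposition 6.** *For every $\varepsilon>0$ there are $t_1,c$ such that, for all $x$ and $t\ge t_1$,*
$$\mathbb P_x\Big(\max_{u\ne v}|L_{uv}(X_t)-L(X_t)\otimes L(X_t)|>\varepsilon\Big)\le e^{-cn}.$$

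*Proof.* Call a statement about a window $[t,t+T]$ *typical* if, for some $t_1,c$, it holds with probability at least $1-e^{-cn}$ for all $x$ and $t\ge t_1$. Say that a process *follows* a differential equation if, for all $\varepsilon,T$, it typically stays within $\varepsilon$ of the solution that agrees with it at time $t$.

Consider a process with jumps $O(1/n)$ at rate $O(n)$. By (5) and Gronwall's lemma, it follows a Lipschitz equation whenever its drift is typically arbitrarily close to the right-hand side. All bounds below are uniform over vertices, so a union bound covers all $u,v$.

*Single vertices.* Let $L_u$ be the empirical law of the loads at $u$. Put $b_u=L_u(C)$ and $b=L(C)$. By Proposition 5, for any $\delta>0$ it is typical that $\sigma=(1-2b)\mathbf J+\sigma'$ with $\|\sigma'\|_{\rm op}\le2\delta n$. Every row of $\sigma\sigma'$ then has Euclidean norm at most $2\delta n^{3/2}$. So for every $u$,
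$$\operatorname{avg}_w|a_{uw}-\alpha(b_u,b)|\le K(\delta+1/n),\qquad\text{where }\ \alpha(b',b)=\lambda(1+b+b'-2bb').$$
Hence each $L_u$ follows $\dot y=yQ_{\alpha(y_C,b(s))}$.

Now $\alpha\ge\lambda$, and $\alpha$ is $\lambda$-Lipschitz in $b'$. By Lemma 4, any two solutions of this equation satisfy $\dot W\le-W$. Starting the window earlier, we see that typically all the $L_u$ are arbitrarily close to each other, and hence to their average $L$. So $\operatorname{avg}_w|a_{uw}-\lambda h(b)|$ is typically arbitrarily small for all $u$.

*Pairs.* The links $uw$ and $vw$ jump together only when a two-link call with endpoints $u,v$ arrives or ends. Such calls arrive at total rate at most $\lambda$. The number present during the window is dominated by $\mathrm{Bin}(Cn,e^{-t})+\mathrm{Poisson}(\lambda(T+1))$. So simultaneous jumps typically contribute arbitrarily little to the drift of $L_{uv}$.

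Therefore $L_{uv}$ follows the forward equation of two independent chains with generator $Q_{\lambda h(b(s))}$. So does $L\otimes L$. By Lemma 4, any two solutions of this linear equation are within $2Ce^{-T}$ after time $T$. Take $T$ large. ∎

## 5. The stationary law and slow mixing

We need two elementary facts.

First, a symmetric matrix with independent, centred, bounded entries has $\mathbb E\operatorname{tr}M^4=O(n^3)$. Its operator norm is therefore $o(n)$ in probability. In particular, every $\mathcal N(p,\varepsilon)$ contains a state with only direct calls.

Second, suppose $y$ is obtained from $x$ by removing calls and then adding direct calls, in $m$ steps in total. Then for $0<\rho\le1$,
$$P_\rho(x,y)\ge e^{-(\lambda+C)N\rho}(c\rho)^m,\qquad c=\min(1,\lambda)/(2C).\tag{6}$$
To see this, require the removals to occur in the first half of the interval, the additions in the second half, and nothing else to happen. A half with $j$ steps admits at least $j!/C^j$ orderings, each with time-volume $(\rho/2)^j/j!$.

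**Lemma 7.** *Let $\pi$ be stable and $\varepsilon>0$. There are $\delta,c>0$ such that, from any state in $\mathcal N(\pi,\delta)$, the chain stays in $\mathcal N(\pi,\varepsilon)$ until time $e^{cn^2}$ with probability at least $1-e^{-cn^2}$.*

*Proof.* Choose $\rho\le\varepsilon/2$ and $T$ so that solutions starting within $\rho$ of $\pi$ stay within $\varepsilon/2$, and are within $\rho/2$ at time $T$. Take $t_0$ from Proposition 5(2) for $(\rho/2,T)$. Take $\delta$ from Proposition 5(1) for $(\rho/2,t_0)$.

Apply part (1) at time $0$, and part (2) at the times $t_0+jT\le e^{cn^2}$. For small $c$, all these events hold with probability at least $1-e^{-cn^2}$. By induction $|L(X_{t_0+jT})-\pi|\le\rho$ for each $j$, and the claim follows. ∎

**Lemma 8.** *Let $\delta,\eta>0$, and let $U$ be the union of the sets $\mathcal N(\pi,\delta)$ over stable $\pi$. From every state, the chain hits $U$ by time $e^{\eta n^2}$ with probability at least $1-e^{-n^2}$.*

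*Proof.* By repeated trials, it suffices to hit $U$ in bounded time with probability at least $e^{-\eta n^2/2}$.

Fix any $\delta_2\le\delta$. By Theorem 2 and compactness, all solutions of (1) come within $\delta_2/2$ of an equilibrium in bounded time. By Proposition 5(2), with high probability the chain hits $\mathcal N(\pi,\delta_2)$ in bounded time, for some equilibrium $\pi$. It remains to treat a starting state $x\in\mathcal N(\pi,\delta_2)$ with $\pi$ not stable. There is at most one such $\pi$.

Fix a small $\rho>0$. By the end of Section 3, some $q$ within total variation distance $\rho$ of $\pi$ is attracted to a stable equilibrium. By Proposition 5(1), there is $\delta_1$ such that from $\mathcal N(q,\delta_1)$ the chain hits $U$ in bounded time with high probability. Choose $\delta_2\le\min(\delta,\delta_1,\rho)/(2C+2)$.

Take a stochastic matrix $M$ with $\pi M=q$ and $\sum_k\pi_k(1-M_{kk})\le\rho$. Resample the loads of $x$ independently according to $M$. By the first fact, some outcome changes at most $3\rho N$ loads and has $\Delta(\cdot,q)\le\delta_1$.

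Realise these loads by ending all calls that use a changed link, and then adding direct calls. This takes at most $9C\rho N$ steps. By (6), it has probability at least $\exp(-K\rho\log(1/\rho)n^2)$. For small $\rho$ this exceeds $e^{-\eta n^2/4}$. ∎

**Proof of Theorem 3(a).** Take $\delta,c$ from Lemma 7, and apply Lemma 8 with $\eta<c$. Start the chain from $\Pi$ and observe it at time $e^{cn^2}$. This gives the first statement. Proposition 6 then gives the second. ∎

**Proof of Theorem 3(c), first part.** Lemma 8 is assertion (i). Lemma 7, applied to $\pi^+$ and $\pi^-$, gives $t_{\rm mix}\ge e^{cn^2}$. For small $\delta$ it also gives
$$\mathbb P_x(\tau\le e^{cn^2})\le e^{-cn^2},\qquad x\in\mathcal N_\pm.\tag{7}$$
By (6), $P_1(x,y)\ge e^{-Kn^2}$ for every $x$ and every $y$ with only direct calls. So $t_{\rm mix}$ and $\mathbb E_x\tau$ are at most $e^{O(n^2)}$. ∎

## 6. Contraction up to the stability threshold

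Let $d$ be the $\ell^1$ distance on $\Omega_n$. Write $x+r$ for $x$ with one more call on route $r$, when this is a state.

**Proposition 9.** *Let $\pi$ be an equilibrium with $|G|<1$, and let $\mathcal X_n\subset\Omega_n$. Assume:*

> **(H)** *For every $\varepsilon>0$ there is $t_0$ such that, for every $T$ and all large $n$, $\ \mathbb E_x|L(X_t)-\pi|\le\varepsilon$ for all $x\in\mathcal X_n$ and $t\in[t_0,T]$.*

*Then there are $K,\gamma>0$ such that, for every $T$,*
$$\limsup_{n\to\infty}\ \sup|P_Tf(x+r)-P_Tf(x)|\le Ke^{-\gamma T}.$$
*The supremum is over $x\in\mathcal X_n$, routes $r$ and $1$-Lipschitz functions $f$.*

Fix $T,x,f$ and put $F=f(X_T)$. In this section $K$ and $c$ do not depend on $T$, while $K_T$ may. The symbol $o(1)$ refers to $n\to\infty$ with $T$ fixed, uniformly in $x$, $f$ and the links involved.

### 6.1 Graphical construction

A *request* $(e,w,s,t)$ consists of a primary link $e$, a third vertex $w$, an arrival time $s$ and an end time $t>s$. Requests form a Poisson process of intensity $\frac\lambda{n-2}e^{-(t-s)}\,ds\,dt$. Initial calls have independent exponential end times. A request reads and changes only the loads in its triangle.

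The following clusters are in the spirit of the interaction graphs of [GM]. Start with $\mathcal K(e)=\{e\}$ and scan the requests up to time $T$ in order. Whenever a request's triangle contains a link of the cluster, add the triangle. Each link is touched at rate $3\lambda$. Comparison with a branching process bounds every moment of $|\mathcal K(e)|$, uniformly in $n$. Discrepancies spread only within clusters, which gives:

**(F1)** Suppose two systems differ by at most $m$ initial calls, requests or inserted calls, whose possible locations are independent of their common requests. Then the maximal distance between them on $[0,T]$ is at most $K_Tm$ in $L^2$.

For a link $e=uv$ and $w\notin e$, define the *status*
$$\xi_{e,w}(s)=\{z\in\{u,v\}: zw\text{ is free just before time }s\}.$$
Put $q_e(s,\xi)=\operatorname{avg}_w\mathbb P_x(\xi_{e,w}(s)=\xi)$.

**(F2)** The variance of $\operatorname{avg}_w\mathbf 1\{\xi_{e,w}(s)=\xi\}$ is at most $K_T/n$.

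To prove this, let $d_u(e')$ be the number of links of $\mathcal K(e')$ at $u$. Apply the Poincaré inequality [LP, Theorem 18.7] to the requests, and the Efron–Stein inequality to the initial end times. They bound a variance by the total mean squared effect of adding one request or resampling one end time. So the sum over $w$ has variance at most
$$K_T\sum_{e'}\mathbb E\big[d_u(e')^2+d_v(e')^2\big].$$
Clusters do not depend on $x$, so $\sum_{e'}\mathbb E\,d_u(e')^2$ does not depend on $u$. Averaging over $u$ bounds it by $\frac4n\sum_{e'}\mathbb E|\mathcal K(e')|^2\le K_Tn$. This proves (F2).

For $A\subset\xi\subset\{u,v\}$, let $F^{A,w,s,t}$ be the value of $F$ when, at time $s$, a direct call with end time $t$ is inserted on each link $zw$ with $z\in A$. Define
$$\varphi_e(s,t,\xi,A)=\operatorname{avg}_w\mathbb E_x\big[(F^{A,w,s,t}-F)\,\mathbf 1\{\xi_{e,w}(s)=\xi\}\big],$$
$$\Theta_e(s)=\lambda\int_s^\infty e^{-(t-s)}\sum_{\emptyset\ne\xi\subset\{u,v\}}(-1)^{|\xi|}\varphi_e(s,t,\xi,\xi)\,dt .\tag{8}$$
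Both are bounded by $K_T$. The quantity $\Theta_e(s)$ measures the effect on the rest of the network of $e$ being full at time $s$. The term with $|\xi|=2$ accounts for calls that overflow from $e$. The terms with $|\xi|=1$ account for rerouted calls that $e$ blocks.

### 6.2 A cavity expansion

Let $S$ consist of one link or two adjacent links. An *intervention* at time $s_0\le T$ looks at the loads of $S$ and may add calls that use only free links of $S$, at most one per link. These calls have a common end time $s_0+\mathrm{Exp}(1)$. Let $F^{\rm int}$ be the resulting value of $F$.

The *ideal model* consists of the links of $S$ alone, started with the calls of $x$ that use them. The links $e=uv\in S$ are offered calls by independent Poisson processes of rates
$$\hat a_e(s)=\lambda\big(1+q_e(s,\{u\})+q_e(s,\{v\})\big).$$
Let $D_e(s)$ be the change, caused by the intervention, in the probability that $e$ is full at time $s$ in the ideal model.

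**Lemma 10.** *Uniformly in $S$, $s_0$ and the intervention,*
$$\Big|\mathbb EF^{\rm int}-\mathbb EF-\sum_{e\in S}\int_{s_0}^TD_e(s)\Theta_e(s)\,ds\Big|\le Ke^{-c(T-s_0)}+o(1).$$

*Proof.* Steps 1–4 apply both with and without the intervention.

**Step 1: conditioning.** Let $V'$ be the set of vertices not covered by $S$. List the requests up to time $T$ whose triangle contains a link of $S$, in order of arrival, as $j=1,\dots,J$.

Request $j$ has a link $e_j\in S$, a remaining vertex $w_j$, times $s_j<t_j$, and one of three *kinds*, which specifies its primary link. Up to total variation error $K_T/n$, each kind arrives at each link of $S$ at rate $\lambda$, and the $w_j$ are independent and uniform in $V'$. By (F1) and Cauchy–Schwarz, we may assume this at cost $o(1)$.

Condition on the following *data*: the list without the $w_j$, and the end times of the intervention and of the initial calls using $S$. For almost every list, the errors below tend to zero uniformly in everything else. They are also bounded by $K_T(1+J)$. So dominated convergence will let us average over the data.

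The *cavity network* starts from $x$ with the links of $S$ deleted from all routes, and ignores the listed requests. Let $\omega$ denote its requests together with the remaining initial end times. Let $F^\circ(\omega)$ be the value of $f$ at its final state. This does not depend on the intervention.

**Step 2: replacing $S$ by ordinary requests.** Let $\xi_j=\xi_{e_j,w_j}(s_j)$, and write $e_j=uv$. Outside $S$, request $j$ occupies the links $zw_j$ for $z\in A_j$, where:

* if the primary link is $uv$, then $A_j=\{u,v\}$ when $uv$ is full and $\xi_j=\{u,v\}$;
* if the primary link is $uw_j$, then $A_j=\{u\}$ when $u\in\xi_j$, and $A_j=\{v\}$ when $\xi_j=\{v\}$ and $uv$ is free;
* the case of primary link $vw_j$ is symmetric;
* in all remaining cases $A_j=\emptyset$.

Given the data, the statuses $\xi_1,\dots,\xi_j$ determine $A_j$, and the history of $S$ until the next listed request.

Put $\eta=n^{-1/10}$. For $z\in A_j$, a *substitute* is a request with primary link $zw_j$, third vertex in $V'$, and times in $(s_j,s_j+\eta)\times(t_j,t_j+\eta)$. It is drawn from the normalised intensity on this set, whose total mass is $m_j\asymp\eta^2$.

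Set $\omega_0=\omega$. Recursively, read $\xi_j$ in the cavity network driven by $\omega_{j-1}$, compute $A_j$, and add the substitutes to obtain $\omega_j$.

For large $n$, the intervals $[s_j,s_j+\eta]$ and $[t_j,t_j+\eta]$ are disjoint and avoid $T$. With probability $1-o(1)$, the $w_j$ are distinct, and no request of $\omega$ touches a link $zw_j$, $z\in e_j$, during the two intervals of $j$. On this event each substitute is accepted directly, and the time shifts change no other decision. So the statuses agree with those in the true network.

On the same event, the final state driven by $\omega_J$ is obtained from the true final state as follows. Delete the links of $S$ from all routes, and split each listed call that overflowed from $S$ into two direct calls.

Let $H$ be the change in $f$ on undoing these operations, or $0$ if undoing them does not give a state. Then
$$|H|\le4C+3\,\#\{j:t_j>T\}.\tag{9}$$
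By (F1), the expected final value of $f$ in the true network is
$$\mathbb EF^\circ(\omega_J)+\mathbb EH+o(1).\tag{10}$$

**Step 3: substitutes are invisible.** We claim that, for fixed values $\bar\xi_1,\dots,\bar\xi_j$ and any function $\Psi$,
$$\mathbb E\big[\Psi(\omega_j)\mathbf 1\{\xi_i=\bar\xi_i\ \forall i\le j\}\big]=\prod_{i\le j}q_{e_i}(s_i,\bar\xi_i)\;\mathbb E\Psi(\omega)+o(1)\|\Psi(\omega)\|_2 .\tag{11}$$

Let $N_i(zw)$ count the requests of $\omega$ that are possible substitutes for request $i$ on link $zw$. Put
$$Z_i=\operatorname{avg}_{w\in V'}\mathbf 1\{\xi_{e_i,w}(s_i;\omega)=\bar\xi_i\}\prod_{z\in A_i}\frac{N_i(zw)}{m_i}.$$
Let $Z_i^0$ be the same average without the product.

By the Mecke formula [LP, Chapter 4], adding a point drawn from a set of intensity $m$ multiplies the Poisson law by the number of points in that set divided by $m$. The $i$th substitutes affect neither the $i$th status nor $Z_1,\dots,Z_{i-1}$. So the left side of (11) equals $\mathbb E[\Psi(\omega)Z_1\cdots Z_j]$.

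Condition on the initial end times and the requests arriving before $s_i$. The products in $Z_i$ are then independent over $w$, with mean $1$ and $L^p$ norm $O(\eta^{-4})$. The Marcinkiewicz–Zygmund inequality gives, for every $2\le p<\infty$,
$$\|Z_i-Z_i^0\|_p=O(n^{-1/2}\eta^{-4})=o(1).$$
By (F1) and (F2), the bounded variable $Z_i^0-q_{e_i}(s_i,\bar\xi_i)$ tends to $0$ in probability. Hölder's inequality now gives (11).

**Step 4: the main term.** Fix $\bar\xi_1,\dots,\bar\xi_j$. Let $\omega^+$ be $\omega$ with only the $j$th substitutes added. Let $\Psi(\omega)$ be the average, over $w_j$ and these substitutes, of
$$\big(F^\circ(\omega^+)-F^\circ(\omega)\big)\mathbf 1\{\xi_{e_j,w_j}(s_j;\omega)=\bar\xi_j\}.$$
By (F1), $\|\Psi\|_2\le K_T$. We show that
$$\mathbb E\Psi=\varphi_{e_j}(s_j,t_j,\bar\xi_j,A_j)+o(1).\tag{12}$$

Build an unconditioned copy of the original network from $\omega$, using fresh requests touching $S$ and fresh end times for the initial calls on $S$. Call its final value $\tilde F(\omega)$. By (F1), $\|\tilde F-F^\circ\|_2\le K_T$.

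In the definition of $\varphi$, restrict $w$ to $V'$, replace the insertions by substitutes, and replace the status by the cavity status. Each change affects an $L^2$-bounded variable on an event of probability $o(1)$. The Mecke formula then gives
$$\varphi_{e_j}(s_j,t_j,\bar\xi_j,A_j)-\mathbb E\Psi=\mathbb E\big[(\tilde F-F^\circ)(Z_j-Z_j^0)\big]+o(1)=o(1).$$
This is (12). Applying (11) with $j-1$ in place of $j$,
$$\mathbb E[F^\circ(\omega_j)-F^\circ(\omega_{j-1})]=\sum_{\bar\xi_1,\dots,\bar\xi_j}\ \prod_{i<j}q_{e_i}(s_i,\bar\xi_i)\;\varphi_{e_j}(s_j,t_j,\bar\xi_j,A_j)+o(1).$$

When the statuses are independent with laws $q_{e_i}(s_i,\cdot)$, the links of $S$ evolve exactly as the ideal model. The set $A_j$ depends on the past only through whether $e_j$ is full. By the list in Step 2, making $e_j$ full changes $A_j$ in just three cases, and these are the three terms of (8).

Sum over $j$ and average over the data, using the compensation formula for Poisson processes. The intervention changes $\mathbb EF^\circ(\omega_J)$ by
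$$\sum_{e\in S}\int_{s_0}^TD_e(s)\Theta_e(s)\,ds+o(1).$$

**Step 5: the term $H$.** Let $T'=(s_0+T)/2$ and $j_0=\#\{j:s_j\le T'\}$. Run the two histories of $S$, with and without the intervention, using the same data and the same statuses $\bar\xi_1,\dots,\bar\xi_{j_0}$. Call this choice *good* if:

* both copies of $S$ are empty at some common time in $(s_0,T']$; and
* $t_j<T$ for all $j\le j_0$.

For a good choice, the two constructions obey the same rules after step $j_0$, and $H$ involves only later requests. So the conditional mean of $H$ given $\omega_{j_0}$ is the same bounded function $\Psi(\omega_{j_0})$ in both. By (11), the two contributions to $\mathbb EH$ differ by $o(1)$.

Again by (11), the bad choices have asymptotically the same probability as in the ideal model. There, in each unit of time, with probability at least $e^{-6\lambda}(1-e^{-1})^{4C}$, no request arrives and all calls in both copies end. The expected number of $j\le j_0$ with $t_j>T$ is at most $6\lambda e^{-(T-T')}$. So the bad choices have probability at most $Ke^{-c(T-s_0)}$.

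The count in (9) is Poisson with mean at most $6\lambda$. By Cauchy–Schwarz, the intervention changes $\mathbb EH$ by at most $Ke^{-c(T-s_0)}+o(1)$, with a smaller $c$. With (10), this proves the lemma. ∎

### 6.3 Proof of Proposition 9

Let $Y_e$ denote loads in the ideal model. For $k<C$ put
$$\Gamma_e(s,s',k)=\mathbb P(Y_e(s')=C\mid Y_e(s)=k+1)-\mathbb P(Y_e(s')=C\mid Y_e(s)=k),$$
and put $\Gamma_e(s,s',C)=0$. Lemma 4 gives $|\Gamma_e|\le e^{-(s'-s)}$.

For $e=uv$ and fixed $w$, each term of (8) is the effect of an intervention on $S=\{uw,vw\}$ at time $s$. Lemma 10 therefore gives
$$\Theta_{uv}(s)=\lambda\operatorname{avg}_w\int_s^T\big[\kappa_{u,w}(s,s')\Theta_{uw}(s')+\kappa_{v,w}(s,s')\Theta_{vw}(s')\big]ds'+O(e^{-c(T-s)})+o(1).\tag{13}$$
Here
$$\kappa_{u,w}(s,s')=\mathbb E\Big[\big(1-2\cdot\mathbf 1\{Y_{vw}(s)=C\}\big)\,\Gamma_{uw}(s,s',Y_{uw}(s))\Big],$$
and $\kappa_{v,w}$ is defined symmetrically. The cancellation mentioned in the introduction takes place inside this expectation.

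Let $b=\pi_C$. We claim that for every $\varepsilon>0$ there is $t_2$, independent of $T$, such that for large $n$,
$$|\kappa_{u,w}(s,s')-(1-2b)\kappa(s'-s)|\le\varepsilon\qquad(t_2\le s\le s'\le T).$$
Indeed, take $t_2$ large. By (H) and Proposition 6, all the rates $\hat a_e$ are then as close as we wish to $\lambda h(b)$ on $[t_2/2,T]$. Except with probability $2Ce^{-t_2/2}$, no initial call on $S$ survives to time $t_2/2$, and the two links then evolve independently. By Lemma 4, their joint law at time $s$ is close to $\pi\otimes\pi$. By the same lemma, $\Gamma_{uw}$ is uniformly close to its constant-rate version. The claim follows.

Put
$$k_\varepsilon(t)=2\lambda\min\{e^{-t},\,|1-2b|\kappa(t)+\varepsilon\}.$$
By (4), $\int_0^\infty k_0=|G|<1$. By dominated convergence, we can choose $\varepsilon>0$ and $0<\gamma<\min(c,1)$ such that
$$\rho=\int_0^\infty e^{\gamma t}k_\varepsilon(t)\,dt<1 .$$

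Let $M=\sup_{t_2\le s\le T}e^{\gamma(T-s)}\max_e|\Theta_e(s)|$, which is finite. Equation (13) gives $M\le\rho M+K+o(1)$. On $[0,t_2]$, use $|\kappa_{u,w}|\le e^{-(s'-s)}$ and Gronwall's lemma backwards in time. Together these give
$$\max_e|\Theta_e(s)|\le Ke^{-\gamma(T-s)}+o(1),\qquad 0\le s\le T .$$

Finally, adding the call $r$ is an intervention at time $0$ on the links of $r$, with $|D_e(s)|\le e^{-s}$. One more application of Lemma 10 completes the proof. ∎

## 7. Rapid mixing and the exponential law

We use the dual form of path coupling [BD]. Deducing mixing within a phase from contraction near an attractor follows the pattern of [BBS, BNN] for exponential random graphs.

### Proof of Theorem 3(b)

The unique equilibrium has $|G|<1$ and attracts the compact set $\mathcal S$ uniformly. By Proposition 5(2), (H) holds with $\mathcal X_n=\Omega_n$. Choose $T$ so that $Ke^{-\gamma T}<1/2$ in Proposition 9.

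Any two states $x,y$ are joined by a path of $d(x,y)$ steps, with removals first and additions second. So $P_T$ halves Lipschitz constants. Indicator functions are $1$-Lipschitz, and $\Omega_n$ has diameter at most $2CN$. Hence
$$\|P_t(x,\cdot)-\Pi\|_{\rm TV}\le2CN\,2^{-\lfloor t/T\rfloor}.$$

For the lower bound, choose $\Theta(n^2)$ link-disjoint two-link routes, and start with one call on each. At time $\frac12\log n$, with high probability $\Theta(n^{3/2})$ of these calls survive. There are $N(n-2)$ two-link routes in all. By symmetry, under $\Pi$ the chosen routes carry only $O(n)$ calls in expectation. So $t_{\rm mix}\ge\frac12\log n$. ∎

### Proof of Theorem 3(c)(ii)

We treat $\pi^+$; the other phase is identical. Choose $\varepsilon_0$ so that the closed $\varepsilon_0$-balls about $\pi^\pm$ lie in their basins. Let $\delta_0\le\varepsilon_0$ be given by Lemma 7 for $\varepsilon_0$, and let $\mathcal X_n=\mathcal N(\pi^+,\delta_0)$.

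The ball about $\pi^+$ is attracted uniformly. So Lemma 7 and Proposition 5(2) give, for every $\varepsilon>0$, constants $t_3,c$ with
$$\mathbb P_x\big(X_t\notin\mathcal N(\pi^+,\varepsilon)\big)\le e^{-cn^2}\qquad(x\in\mathcal X_n,\ t_3\le t\le e^{cn^2}).\tag{14}$$
In particular (H) holds. Fix $\delta\le\delta_0/4$.

We claim that any $x,y\in\mathcal N_+$ are joined within $\mathcal X_n$ by a path of length at most $K_\delta\,d(x,y)$.

If $d(x,y)\le\delta^2(n-1)^2/4$, any shortest path works, by the Frobenius bound on the operator norm.

Otherwise a path of length $O(n^2)$ suffices. Split the two-link calls of $x$ into direct calls, one at a time. Then, for $j=2,\dots,n$, change the loads between $j$ and earlier vertices to their values in $y$. Finally merge calls to obtain $y$. After stage $j$, the change in $A^k$ is a principal submatrix of $A^k(y)-A^k(x)$, so its norm is at most $2\delta(n-1)$. Within a stage only $O(n)$ entries change. Thus $\Delta(\cdot,\pi^+)\le3\delta+o(1)$ along the path, which proves the claim.

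Let $f:\Omega_n\to[0,1]$ be $l$-Lipschitz on $\mathcal N_+$. Extend its restriction to an $l$-Lipschitz function $\tilde f:\Omega_n\to[0,1]$. Take $T$ large and fixed. By (14) with $\varepsilon=\delta$, we have $|P_Tf-P_T\tilde f|\le e^{-cn^2}$ on $\mathcal N_+$. By Proposition 9 and the claim, $P_T\tilde f$ is $l/2$-Lipschitz on $\mathcal N_+$.

So $P_Tf$ has Lipschitz constant at most $l/2+2e^{-cn^2}$ on $\mathcal N_+$. Iterating from an indicator function proves (ii). ∎

### Proof of Theorem 3(c)(iii)

We use the loss-of-memory argument of [CGOV]. Let $\tau$ be the hitting time of $\mathcal N_-$, and put $u_y(t)=\mathbb P_y(\tau>t)$. Take $c$ for which both (7) and (14), with $\varepsilon=\delta$, hold. Put $R=e^{cn^2/2}$. Fix $x\in\mathcal N_+$ and write $u=u_x$. All errors below are uniform in times and states.

Apply the Markov property at time $R$. By (7) and (ii), $u_y(t)=u(t)+o(1)$ for all $y\in\mathcal N_+$. By (14), it follows that $u(t+R)=u(t)+o(1)$.

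By (i), the chain visits $\mathcal N_+\cup\mathcal N_-$ during $[t,t+R]$ with probability $1-o(1)$. Since $\mathbb P_x(t<\tau\le t+R)=o(1)$, on $\{\tau>t\}$ the first such visit is to $\mathcal N_+$, up to an event of probability $o(1)$. The strong Markov property at that visit gives
$$u(t+s)=u(t)u(s)+o(1).$$

Choose $t_*$ with $u(t_*)=e^{-1}$. Then $u(st_*)\to e^{-s}$ for rational $s$, and hence for all $s$ by monotonicity.

By (7), $t_*\ge R$. So (i) gives $u_y(2t_*)\le e^{-1}+o(1)$ for every $y\in\Omega_n$. Thus $\tau/t_*$ is uniformly integrable, and $\mathbb E_x\tau\sim t_*$. The same argument applies with the phases exchanged. This completes the proof of Theorem 3. ∎
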